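\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\Bes}{{\dot B_{p,p}^{\alpha-1/p}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Regularity of domains and the Beurling transform]{A short proof of Tolsa's theorem on the Beurling transform and the regularity of Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega\subset\C$ be a bounded Lipschitz domain with small constant, and let $0<\alpha\leq1$ and $1<p<\infty$ satisfy $\alpha p>1$. Tolsa proved that if the Beurling transform of $\chi_\Omega$ lies in $W^{\alpha,p}(\Omega)$, then the unit normal lies in $B_{p,p}^{\alpha-1/p}(\partial\Omega)$. We give a short, self-contained proof. It rests on a pointwise comparison between $B\chi_\Omega$ and the Cauchy integral of the function whose graph describes the boundary. The other tools are Cauchy's estimates and the inequalities of Minkowski and Hardy.
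\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the theorem of Tolsa \cite{Tolsa} which recovers the Besov smoothness of the boundary of a planar domain $\Omega$ from the Sobolev smoothness, inside $\Omega$, of the Beurling transform
$$B\chi_\Omega(w)=-\frac1\pi\,{\rm p.v.}\int_\Omega\frac{dm(\xi)}{(\xi-w)^2}.$$

Given a Lipschitz function $A:\R\to\R$, the set $\Omega_A=\{x+iy:\,y>A(x)\}$ is called a special Lipschitz domain. A bounded domain $\Omega$ is $(\delta,R)$-Lipschitz if in each disc of radius $R$ centered on $\partial\Omega$ it coincides, up to a rotation, with some $\Omega_A$ such that $\|A'\|_\infty\leq\delta$. We write $N$ for the outward unit normal and $\HH^1$ for length.

The function $B\chi_\Omega$ is of interest because of a theorem of Cruz, Mateu and Orobitg \cite{CMO}: if $\Omega$ is of class $\CC^{1+\ve}$, $0<\alpha\leq1$ and $\alpha p>2$, the single condition $B\chi_\Omega\in W^{\alpha,p}(\Omega)$ makes $B$ bounded in $W^{\alpha,p}(\Omega)$. Cruz and Tolsa \cite{CT} showed that, for $\alpha p>1$, this condition holds in every Lipschitz domain with $N\in B_{p,p}^{\alpha-1/p}(\partial\Omega)$. Higher order versions of these two results are due to Prats and Tolsa \cite{PT} and to Prats \cite{Prats}. Our subject is the converse of the second one, which is the main result of \cite{Tolsa}.

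\begin{theorem}[Tolsa]\label{teodom}
For each $1<p<\infty$ there is $\delta(p)>0$ with the following property. If $1/p<\alpha\leq1$ and $\Omega$ is a $(\delta,R)$-Lipschitz domain with $\delta\leq\delta(p)$, then
\begin{equation}\label{eqdom}
\|N\|_{\Bes(\partial\Omega)}\leq c\,\|B\chi_\Omega\|_{\dot W^{\alpha,p}(\Omega)}
+c\,M^\alpha\,\HH^1(\partial\Omega)^{-\alpha+2/p},
\end{equation}
where $M=\HH^1(\partial\Omega)/R$ and $c$ depends only on $\alpha$ and $p$.
\end{theorem}

The theorem covers all bounded $\CC^1$ domains, and $\Omega$ need not be simply connected. The left side of \eqref{eqdom} is not assumed to be finite. The dependence of the constants on $\alpha$ and on the Lipschitz character $M$ is left implicit in \cite[Theorem 1.1]{Tolsa}. It is present in the proof given there, and it cannot be removed (see Remark \ref{remconst}).

On the way we obtain the version for graphs, \cite[Theorem 1.3]{Tolsa}.

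\begin{theorem}[Tolsa]\label{teograph}
Let $1<p<\infty$ and $1/p<\alpha\leq1$. If $A$ is Lipschitz and compactly supported, with $\|A'\|_\infty\leq\delta(p)$, then
$$\|A'\|_{\Bes(\R)}\leq c(\alpha,p)\,\|B\chi_{\Omega_A}\|_{\dot W^{\alpha,p}(\Omega_A)}.$$
\end{theorem}

The only earlier proof that we know of is the original one, and we keep its guiding idea: to first order in $A$, the derivatives of $B\chi_{\Omega_A}$ are derivatives of the Poisson extension of $A$, and the error carries a factor $\delta$. The device of subtracting a half plane also comes from \cite{CT} and \cite{Tolsa}. In \cite{Tolsa} the errors are summed over Whitney squares by means of the $\beta_1$ coefficients and Dorronsoro's theorem \cite{Dor}, and the main term is treated by Fourier analysis. Two more absorption arguments follow, one for $\alpha<1$ and one for bounded domains. The latter involves truncating the graphs, applying the theorem of \cite{CT}, and averaging over arcs.

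Three observations allow us to omit all of this. First, we take the approximating line from the Taylor polynomial of the Cauchy integral $G$ of $A$. The error is then an explicit average of $|G''|$, which is the very quantity to be estimated. Second, the resulting inequality is pointwise, so it can be integrated against any slowly varying weight. One weight gives Theorem \ref{teograph} and another gives the local estimate behind Theorem \ref{teodom}. Moreover, by truncating the weight we ensure that the term to be absorbed is finite, so no a priori smoothness is needed. Third, $B\chi_\Omega$ is analytic in $\Omega$, so the case $\alpha<1$ costs only an application of Cauchy's estimates.

These devices have precedents in other settings. Hyt\"onen and Naor \cite{HN} use Taylor polynomials of the heat extension to prove estimates of Dorronsoro type, and the truncation of weights is familiar from Agmon's decay estimates \cite{Agmon}.

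Section \ref{sec2} fixes the notation and Section \ref{sec3} contains three standard lemmas, with proofs. The core of the argument is in Section \ref{sec4}, where Theorem \ref{teograph} is proved. Theorem \ref{teodom} is proved in Section \ref{sec5}, and Section \ref{sec6} records the variant for $B_{p,p}^\alpha(\Omega)$.

\section{Preliminaries}\label{sec2}

\subsection{Basic notation}
Throughout, $1<p<\infty$, $p'=p/(p-1)$ and $1/p<\alpha\leq1$. We write $a\lesssim b$ if $a\leq cb$ with $c$ depending at most on $\alpha$ and $p$. The open disc with center $z$ and radius $r$ is $D(z,r)$, and $d_\Omega(w)=\dist(w,\partial\Omega)$. The upper half plane is $\Pi$. Its points are written as $z=x+it$ or as $(x,t)$, and $\|\cdot\|_p$ is the norm of $L^p(\Pi)$.

As usual, $B\chi_{\Omega_A}$ is defined up to an additive constant, by subtracting $(\xi-w_0)^{-2}$ from the kernel for some fixed $w_0\notin\overline{\Omega_A}$.

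\subsection{Sobolev and Besov spaces}
We use the same seminorms as \cite{Tolsa}. Thus $\|f\|_{\dot W^{1,p}(\Omega)}$ is the $L^p(\Omega)$ norm of $\nabla f$, while for $\alpha<1$
$$\|f\|_{\dot W^{\alpha,p}(\Omega)}=\|D^\alpha f\|_{L^p(\Omega)},\qquad
D^\alpha f(w)^2=\int_\Omega\frac{|f(\xi)-f(w)|^2}{|\xi-w|^{2+2\alpha}}\,dm(\xi).$$
If $\Gamma$ is an interval or a part of $\partial\Omega$, then
$$\|g\|_{\Bes(\Gamma)}^p=\int_\Gamma\int_\Gamma\frac{|g(\xi)-g(\xi')|^p}{|\xi-\xi'|^{\alpha p}}\,d\HH^1(\xi)\,d\HH^1(\xi').$$
We will need Hardy's inequality \cite[Appendix A.4]{Stein}: for $U\geq0$,
\begin{equation}\label{eqhardy}
\int_0^\infty\biggl(\int_0^hU(t)\,\frac{dt}t\biggr)^p\frac{dh}{h^{\alpha p}}
\leq\Bigl(\frac p{\alpha p-1}\Bigr)^p\int_0^\infty U(t)^p\,\frac{dt}{t^{\alpha p}}.
\end{equation}

\subsection{The Cauchy integral}\label{subcauchy}
Let $A:\R\to\R$ be Lipschitz and compactly supported, with $\|A'\|_\infty\leq\delta$. For $z=x+it\in\Pi$, set
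$$G(z)=\frac1{\pi i}\int_\R\frac{A(s)}{s-z}\,ds,\qquad u(z)=t\,|G''(z)|,\qquad v(z)=t^3\,|G^{(4)}(z)|.$$
The functions $\real G$ and $\real G'$ are the Poisson integrals of $A$ and $A'$. Hence $\real G$ extends continuously to $\R$ with boundary values $A$, we have $|\real G'|\leq\delta$, and by Fatou's theorem $\real G'\to A'$ nontangentially a.e. An integration by parts gives
\begin{equation}\label{equ}
u(z)\leq\frac t\pi\int_\R\frac{|A'(s)|}{|s-z|^2}\,ds\leq\delta.
\end{equation}
Also, $G^{(k)}(z)=O(|z|^{-k-1})$ at infinity. So $u$ is bounded and $O(|z|^{-2})$, and therefore $u\in L^p(\Pi)$.

\section{Auxiliary lemmas}\label{sec3}

\subsection{About Besov and Sobolev spaces}
The first lemma is the classical Hardy--Littlewood argument (compare \cite[Chapter V]{Stein}).

\begin{lemma}\label{lemtrace}
Let $A$ and $u$ be as above. For every interval $I\subset\R$, bounded or not,
$$\|A'\|_{\Bes(I)}\lesssim\|t^{-\alpha}u\|_{L^p(I\times(0,\infty))}.$$
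\end{lemma}

\begin{proof}
Fix $h>0$. Integrating $G''$ along the segments which join $x+(1+i)h/2$ to $x$ and to $x+h$, we get, for a.e.\ $x$,
$$|A'(x+h)-A'(x)|\leq\sqrt2\int_0^{h/2}\bigl(u(x+t,t)+u(x+h-t,t)\bigr)\,\frac{dt}t.$$
If $x,x+h\in I$, both segments lie over $I$. So, with $U(t)=\|u(\cdot,t)\|_{L^p(I)}$, Minkowski's inequality gives
$$\|A'(\cdot+h)-A'\|_{L^p(I\cap(I-h))}\leq2\sqrt2\int_0^hU(t)\,\frac{dt}t.$$
Raise this to the power $p$, integrate against $h^{-\alpha p}\,dh$, and apply \eqref{eqhardy}.
\end{proof}

\begin{lemma}\label{lemcauchy}
If $f$ is analytic in a domain $\Omega\neq\C$, then
$$\|d_\Omega^{3-\alpha}f'''\|_{L^p(\Omega)}\lesssim\|f\|_{\dot W^{\alpha,p}(\Omega)}.$$
\end{lemma}

\begin{proof}
Let $w\in\Omega$, $d=d_\Omega(w)$ and $D_w=D(w,d/2)$. By Cauchy's estimates and H\"older's inequality, if $g$ is analytic in $\Omega$, $k\leq3$ and $q\geq1$, then
\begin{equation}\label{eqcauchy}
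d^k\,|g^{(k)}(w)|\lesssim\biggl(\frac1{d^2}\int_{D_w}|g|^q\,dm\biggr)^{1/q}.
\end{equation}
For $\alpha<1$ take $g=f-f(w)$, $k=3$, $q=2$. This gives $d^{3-\alpha}|f'''(w)|\lesssim D^\alpha f(w)$, which suffices. For $\alpha=1$ take $g=f'$, $k=2$, $q=p$, and integrate the $p$-th power of \eqref{eqcauchy} over $\Omega$. The lemma follows by Fubini, because $\xi\in D_w$ implies $|w-\xi|\leq d_\Omega(\xi)\leq2d_\Omega(w)$.
\end{proof}

\subsection{About the Beurling transform}

\begin{lemma}\label{lembeur}
Let $\Omega$ be a bounded domain, a special Lipschitz domain or a half plane. Then $B\chi_\Omega$ is analytic in $\Omega$, and
\begin{equation}\label{eqbeur}
(B\chi_\Omega)'''(w)=\frac{24}\pi\int_{\C\setminus\Omega}\frac{dm(\xi)}{(\xi-w)^5}\qquad\mbox{for $w\in\Omega$.}
\end{equation}
For a half plane, this integral vanishes.
\end{lemma}

\begin{proof}
Take a disc $D\subset\Omega$ centered at $w$. Since $B\chi_D=0$ in $D$ (see \cite[Chapter 4]{AIM}), in $D$ the function $B\chi_\Omega$ equals $B\chi_{\Omega\setminus D}$ up to a constant. The latter is analytic in $D$, with third derivative $-\frac{24}\pi\int_{\Omega\setminus D}(\xi-w)^{-5}\,dm(\xi)$ at $w$. This gives \eqref{eqbeur}, as the integral over $\C\setminus D$ is zero by symmetry. The last assertion holds because $(\xi-w)^{-5}$ has integral zero on every line which misses $w$.
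\end{proof}

\section{The main lemma and the proof of Theorem \ref{teograph}}\label{sec4}

In this section $A,G,u,v$ are as in Subsection \ref{subcauchy}, with $\delta\leq1/4$. To each $z=x+it\in\Pi$ we associate
$$w=z+iA(x)\qquad\mbox{and}\qquad F(z)=t^3\,\bigl|(B\chi_{\Omega_A})'''(w)\bigr|.$$
The map $z\mapsto w$ takes $\Pi$ onto $\Omega_A$ and preserves area, and $d_{\Omega_A}(w)\geq t/2$.

\begin{lemma}[{\bf Main Lemma}]\label{mainlemma}
Let $W:\Pi\to(0,\infty)$ be a continuous function such that
\begin{equation}\label{eqweight}
W(x,t)\leq(1+|\sigma|+\lambda)\,W(x+\sigma t,\lambda t)
\end{equation}
for all $(x,t)\in\Pi$, $\sigma\in\R$ and $\lambda>0$. If $\delta\leq\delta(p):=c_0/(pp')$, where $c_0>0$ is a small absolute constant, then
$$\|Wu\|_p\leq4p\,\|WF\|_p.$$
\end{lemma}

We first check that this contains the theorem for graphs.

\begin{proof}[\bf Proof of Theorem \ref{teograph}]
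The weight $W=t^{-\alpha}$ satisfies \eqref{eqweight}, since $\lambda^\alpha\leq1+\lambda$. Put $f=B\chi_{\Omega_A}$. By Lemmas \ref{lemtrace}, \ref{mainlemma} and \ref{lemcauchy},
\begin{align*}
\|A'\|_{\Bes(\R)}&\lesssim\|t^{-\alpha}u\|_p\lesssim\|t^{-\alpha}F\|_p\\
&\lesssim\|d_{\Omega_A}^{3-\alpha}f'''\|_{L^p(\Omega_A)}\lesssim\|f\|_{\dot W^{\alpha,p}(\Omega_A)}.\qedhere
\end{align*}
\end{proof}

The Main Lemma will follow by integrating the next inequality.

\begin{lemma}\label{lempoint}
There is an absolute constant $c_1\geq1$ such that, for all $(x,t)\in\Pi$,
$$v(x,t)\leq F(x,t)+c_1\delta\int_\R\int_0^1u\bigl(x+(1-\lambda)\sigma t,\,\lambda t\bigr)\,
\frac{d\lambda\,d\sigma}{(1+\sigma^2)^{3/2}}.$$
\end{lemma}

\begin{proof}
Fix $z=x+it$. For $h\in\R$ write $\zeta=h-it$, so that $z+\zeta=x+h$, and set
$$\ell(h)=\real\bigl(G(z)+G'(z)\,\zeta\bigr).$$
This is an affine function of $h$, with slope $\real G'(z)\in[-\delta,\delta]$. Taylor's formula on the segment from $z$ to $x+h$ reads
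$$A(x+h)-\ell(h)=\real\biggl(\zeta^2\int_0^1\lambda\,G''\bigl(x+(1-\lambda)h+i\lambda t\bigr)\,d\lambda\biggr).$$
(To reach the boundary, apply it to $G(\cdot+i\ve)$ and let $\ve\to0$; by \eqref{equ} the integrand is bounded by $\delta/t$.) Thus
\begin{equation}\label{eqtaylor}
|A(x+h)-\ell(h)|\leq\frac{|\zeta|^2}t\int_0^1u\bigl(x+(1-\lambda)h,\,\lambda t\bigr)\,d\lambda.
\end{equation}

Taking $h=0$ and using \eqref{equ}, we find $|A(x)-\ell(0)|\leq\delta t$. In particular, $w$ lies in the half plane above the line $\{x+h+i\ell(h):h\in\R\}$. Subtract formula \eqref{eqbeur} for this half plane from the one for $\Omega_A$. In the coordinates $\xi=x+h+iy$, the result is
$$(B\chi_{\Omega_A})'''(w)=\frac{24}\pi\int_\R\int_{\ell(h)}^{A(x+h)}\frac{dy\,dh}{\bigl(\zeta+i(y-A(x))\bigr)^5},$$
where the inner integral is oriented. On the other hand, by the definition of $G$ and because $\int_\R\zeta^{-5}\,dh=\int_\R\zeta^{-4}\,dh=0$,
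$$i\,G^{(4)}(z)=\frac{24}\pi\int_\R\frac{A(x+h)}{\zeta^5}\,dh
=\frac{24}\pi\int_\R\int_{\ell(h)}^{A(x+h)}\frac{dy\,dh}{\zeta^5}.$$
For $y$ between $\ell(h)$ and $A(x+h)$ we have
$$|y-A(x)|\leq\delta\,(t+|h|)\leq2\delta\,|\zeta|\leq|\zeta|/2,$$
so the two integrands differ by at most $5\cdot2\delta|\zeta|\cdot(|\zeta|/2)^{-6}$. Hence, for an absolute constant $c_1\geq 1$,
$$v(z)\leq F(z)+c_1\delta\,t^3\int_\R\frac{|A(x+h)-\ell(h)|}{|\zeta|^5}\,dh.$$
It remains to insert \eqref{eqtaylor} and substitute $h=\sigma t$.
\end{proof}

\begin{proof}[\bf Proof of the Main Lemma \ref{mainlemma}]
The weights $\min(W,n)$, $n\geq1$, also satisfy \eqref{eqweight}. So by monotone convergence we may assume that $W$ is bounded. Then $\|Wu\|_p<\infty$, because $u\in L^p(\Pi)$.

The map $(x,t)\mapsto(x+\sigma t,\lambda t)$ is a bijection of $\Pi$ with Jacobian $\lambda$. Thus \eqref{eqweight} gives, for any measurable $g$,
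\begin{equation}\label{eqshear}
\bigl\|W(x,t)\,g(x+\sigma t,\lambda t)\bigr\|_p\leq(1+|\sigma|+\lambda)\,\lambda^{-1/p}\,\|Wg\|_p.
\end{equation}
By the decay of the derivatives of $G$, we have $G''(x+it)=-\int_t^\infty(r-t)\,G^{(4)}(x+ir)\,dr$. Therefore $u(x,t)\leq\int_1^\infty v(x,\lambda t)\,\lambda^{-2}\,d\lambda$, and by Minkowski's inequality and \eqref{eqshear},
$$\|Wu\|_p\leq\|Wv\|_p\int_1^\infty2\lambda^{-1-1/p}\,d\lambda=2p\,\|Wv\|_p.$$
In the same way, Lemma \ref{lempoint} gives
\begin{align*}
\|Wv\|_p&\leq\|WF\|_p+c_1\delta\,\|Wu\|_p\int_0^1\frac{d\lambda}{\lambda^{1/p}}\int_\R\frac{2+|\sigma|}{(1+\sigma^2)^{3/2}}\,d\sigma\\
&=\|WF\|_p+6c_1p'\delta\,\|Wu\|_p.
\end{align*}
With $c_0=1/(24c_1)$, these two estimates yield $\|Wu\|_p\leq2p\,\|WF\|_p+\frac12\|Wu\|_p$. The last term is finite, so the lemma follows.
\end{proof}

\section{The proof of Theorem \ref{teodom}}\label{sec5}

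Let $\Omega$ be a $(\delta,R)$-Lipschitz domain with $\delta\leq\delta(p)$, and put $f=B\chi_\Omega$. Dilating $\Omega$ by a factor $r$ multiplies each term of \eqref{eqdom} by $r^{-\alpha+2/p}$, so we may assume that $R=4$. We will prove the following local estimate.

\begin{lemma}\label{lemlocal}
For every $a\in\partial\Omega$,
$$\|N\|_{\Bes(\partial\Omega\cap D(a,1))}\lesssim1+\|d_\Omega^{3-\alpha}f'''\|_{L^p(\Omega\cap D(a,4))}.$$
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{teodom}]
Let $L=\HH^1(\partial\Omega)$, and note that $L\geq1$. Choose a maximal family of points $a_j\in\partial\Omega$ with mutual distances at least $1/2$. The discs $D(a_j,1/4)$ are disjoint, and each contains a piece of $\partial\Omega$ of length at least $1/2$. So there are at most $2L$ points $a_j$, and the discs $D(a_j,4)$ have bounded overlap.

Two points of $\partial\Omega$ at distance less than $1/2$ lie in a common disc $D(a_j,1)$. The remaining pairs contribute at most $4^pL^2$ to the double integral which defines the seminorm of $N$. Thus, by Lemmas \ref{lemlocal} and \ref{lemcauchy},
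$$\|N\|_{\Bes(\partial\Omega)}^p\lesssim L^2+\|d_\Omega^{3-\alpha}f'''\|_{L^p(\Omega)}^p
\lesssim L^2+\|f\|_{\dot W^{\alpha,p}(\Omega)}^p.$$
Since $M=L/4$, this is \eqref{eqdom}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lemlocal}]
A rigid motion only multiplies $f$ by a unimodular constant. So we may assume that $a=0$ and that $\Omega$ coincides with $\Omega_A$ in $D(0,4)$, where $A(0)=0$ and $\|A'\|_\infty\leq\delta$. Redefine $A$ outside $[-4,4]$ to be zero for $|x|\geq8$ and affine on the two remaining intervals. Then still $\|A'\|_\infty\leq\delta$, and $|A|\leq1$. We use the notation of Section \ref{sec4} for this function $A$.

Consider the weight
$$W(x,t)=\Bigl(1+\frac{\eta(x)}t\Bigr)^\alpha,\qquad\eta(x)=\max(2-|x|,\,0).$$
It satisfies \eqref{eqweight}, because $\alpha\leq1$ and
$$1+\frac{\eta(x)}t\leq1+|\sigma|+\lambda\,\frac{\eta(x+\sigma t)}{\lambda t}.$$
Moreover, $W\geq t^{-\alpha}$ for $|x|\leq1$. On the graph, $N=(A'-i)/\sqrt{1+(A')^2}$ is a Lipschitz function of $A'$, and the parameterization $x\mapsto x+iA(x)$ is bilipschitz. So Lemma \ref{lemtrace} and the Main Lemma give
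$$\|N\|_{\Bes(\partial\Omega\cap D(0,1))}\lesssim\|A'\|_{\Bes([-1,1])}\lesssim\|Wu\|_p\lesssim\|WF\|_p.$$
We estimate $WF$ separately inside and outside $Q=[-2,2]\times(0,1]$.

If $z\in Q$, then $W\leq3t^{-\alpha}$ and $|w|<3$. Thus $\Omega$ and $\Omega_A$ coincide in $D(w,1)$. It follows that $w\in\Omega$, that $d_\Omega(w)\geq t/2$, and, by \eqref{eqbeur}, that $|(B\chi_{\Omega_A})'''(w)-f'''(w)|\lesssim1$. Hence $W(z)F(z)\lesssim1+d_\Omega(w)^{3-\alpha}|f'''(w)|$, and so
$$\|WF\|_{L^p(Q)}\lesssim1+\|d_\Omega^{3-\alpha}f'''\|_{L^p(\Omega\cap D(0,4))}.$$

Outside $Q$ we have $W\leq3$, so it is enough to see that $\|F\|_p\lesssim1$. From \eqref{eqbeur} and $d_{\Omega_A}(w)\geq t/2$ we get $F\lesssim1$ everywhere. If $|z|\geq20$, then $w\in\Pi$. As $\Omega_A$ and $\Pi$ coincide outside $D(0,9)$, subtracting \eqref{eqbeur} for $\Pi$ gives $F(z)\lesssim t^3|z|^{-5}\leq|z|^{-2}$. Since $p>1$, we are done.
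\end{proof}

\begin{rem}\label{remconst}
The following two examples, which play no role in the proofs, explain the form of the constants in \eqref{eqdom}.

In the annulus $1-\ve<|w|<1$, which is $(\delta,\ve)$-Lipschitz for small $\ve$, we have $B\chi_\Omega(w)=(1-\ve)^2w^{-2}$. The Sobolev seminorm of this function and the length of the boundary stay bounded as $\ve\to0$. But the normals on the two circles are opposite, so $\|N\|_{\Bes(\partial\Omega)}^p\gtrsim\ve^{1-\alpha p}$. Thus some dependence on $M$ is needed.

For the dependence on $\alpha$ we only indicate the computation. Fix a small $\ve$, and let $\Omega$ be bounded by the curve $\xi=s+\ve s^{-n}/n$, $|s|=1$. Its Lipschitz character is uniform in $n$. On the curve, $\bar\xi-\ve\xi^n/n$ is a polynomial in $1/s$ without constant term, whence $B\chi_\Omega(w)=-\ve w^{n-1}$ in $\Omega$. For $\alpha=1/p+1/\log n$ and $n$ large,
$$D^\alpha B\chi_\Omega(w)\leq c(p)\,n^\alpha\bigl(1+n\bigl|1-|w|\bigr|\bigr)^{-\alpha-1/2},$$
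which is bounded in $L^p(\Omega)$ as $n\to\infty$. However, $N$ oscillates with amplitude about $\ve$ and period about $1/n$, so $\|N\|_{\Bes(\partial\Omega)}^p\geq c(p,\ve)\log n$.
\end{rem}

\section{The case of $B_{p,p}^\alpha(\Omega)$}\label{sec6}

For $\alpha<1$, consider the seminorm
$$\|f\|_{\dot B_{p,p}^\alpha(\Omega)}^p=\int_\Omega\int_\Omega\frac{|f(\xi)-f(w)|^p}{|\xi-w|^{2+\alpha p}}\,dm(\xi)\,dm(w).$$
The variant in \cite[Section 6]{Tolsa} follows from the same proof.

\begin{theorem}[Tolsa]
For $1/p<\alpha<1$, Theorems \ref{teodom} and \ref{teograph} remain true with $\dot B_{p,p}^\alpha$ in place of $\dot W^{\alpha,p}$.
\end{theorem}

\begin{proof}
The Sobolev seminorm entered only through Lemma \ref{lemcauchy}. To get that lemma for $\dot B_{p,p}^\alpha(\Omega)$, take $g=f-f(w)$, $k=3$ and $q=p$ in \eqref{eqcauchy}, divide by $d^\alpha$, and integrate the $p$-th power over $\Omega$.
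\end{proof}

\begin{thebibliography}{CMO}

\bibitem[Ag]{Agmon} S. Agmon, {\em Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, {\em Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[CMO]{CMO} V. Cruz, J. Mateu and J. Orobitg, {\em Beltrami equation with coefficient in Sobolev and Besov spaces}, Canad. J. Math. 65 (2013), 1217--1235.

\bibitem[CT]{CT} V. Cruz and X. Tolsa, {\em Smoothness of the Beurling transform in Lipschitz domains}, J. Funct. Anal. 262 (2012), 4423--4457.

\bibitem[Do]{Dor} J. R. Dorronsoro, {\em Mean oscillation and Besov spaces}, Canad. Math. Bull. 28 (1985), 474--480.

\bibitem[HN]{HN} T. Hyt\"onen and A. Naor, {\em Heat flow and quantitative differentiation}, J. Eur. Math. Soc. 21 (2019), 3415--3466.

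\bibitem[Pr]{Prats} M. Prats, {\em Sobolev regularity of the Beurling transform on planar domains}, Publ. Mat. 61 (2017), 291--336.

\bibitem[PT]{PT} M. Prats and X. Tolsa, {\em A $T(P)$ theorem for Sobolev spaces on domains}, J. Funct. Anal. 268 (2015), 2946--2989.

\bibitem[St]{Stein} E. M. Stein, {\em Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[To]{Tolsa} X. Tolsa, {\em Regularity of $\CC^1$ and Lipschitz domains in terms of the Beurling transform}, J. Math. Pures Appl. (9) 100 (2013), 137--165. Our references are to the version arXiv:1201.5403.

\end{thebibliography}

\end{document}
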